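\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gr}{\mathrm{Gr}}

\title{\bf Coupled Cluster Degree by Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Borovik, Sturmfels and Sverrisd\'ottir
that the coupled cluster degree of the Grassmannian of lines is one less than
twice a Catalan number. An average over the symmetric group expresses the
Hilbert function of the relevant graph in terms of that of the Grassmannian.
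No defining equations, monomial bases or degenerations are needed. We also
reprove that the coupled cluster degree of any Grassmannian is the degree of
this graph, and we show that a generic symmetric Hamiltonian has only
nondegenerate solutions.
\end{abstract}

\section{Introduction}

Coupled cluster (CC) theory approximates the eigenvalue problem for the
Hamiltonian of a molecule by smaller systems of nonlinear equations
\cite{FO,FSS}. Suppose that $d$ electrons occupy $n$ spin-orbitals, and that
only single excitations are kept. The admissible states then form the
Grassmannian $\Gr(d,n)\subset\PP^{\binom nd-1}$, of dimension $N=d(n-d)$.
For a vector $\psi$ with entries $\psi_I$ indexed by the $d$-subsets $I$ of
$[n]$, let $\psi_*$ be the subvector of the $N+1$ entries with
$|I\setminus[d]|\le 1$. Given a symmetric matrix $H$ of size $\binom nd$,
one wishes to solve
\begin{equation}\label{eq:CC}
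(H\psi)_*\,=\,\lambda\,\psi_*\,,\qquad \psi\in\Gr(d,n),\quad\lambda\in\CC .
\end{equation}
The \emph{CC degree} of $\Gr(d,n)$ is the number of solutions for generic
symmetric $H$.

Let $X=(x_{ij})$ be a $d\times(n-d)$ matrix, and let $\psi(X)$ be the vector
of maximal minors of $[\,{\rm I}_d\;X\,]$. This parametrizes the chart
$\psi_{[d]}=1$ of $\Gr(d,n)$. The entries of $\psi_*(X)$ are $1$ and, up to
sign, the $x_{ij}$. The \emph{graph} $\mathcal G(d,n)$ is the closure in
$\PP^N\times\PP^{\binom nd-1}$ of the set of pairs $(\psi_*(X),\psi(X))$.
Its affine cone is the closure of the set of vectors
$(s\,\psi_*(X),\,t\,\psi(X))$. Setting $\lambda=s/t$, we see that the
projectivization of this cone is
\begin{equation}\label{eq:Y}
Y\,=\,\overline{\bigl\{\,(\lambda\,\psi_*(X):\psi(X))\;:\;
X\in\CC^{d\times(n-d)},\ \lambda\in\CC\,\bigr\}}
\;\subset\;\PP^{N+\binom nd}.
\end{equation}
The \emph{total degree} of the graph is, by definition, the degree of $Y$.
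Borovik, Sturmfels and Sverrisd\'ottir \cite{BSS} established the following
two theorems, apart from the last sentence of the first.

\begin{theorem}\label{thm:graph}
For all $d$ and $n$, the CC degree of $\Gr(d,n)$ and the total degree of
$\mathcal G(d,n)$ coincide. For generic symmetric $H$, every solution of
\eqref{eq:CC} has $\psi_{[d]}\neq0$ and is nondegenerate.
\end{theorem}

Here \emph{nondegenerate} means that the Jacobian of the $N+1$ equations with
respect to $(X,\lambda)$ is invertible. Whether this can be achieved with a
symmetric $H$ was left open in \cite[Section~2]{BSS}. We prove
Theorem~\ref{thm:graph} in Section~\ref{sec2}, by viewing \eqref{eq:CC} as a
linear section of $Y$. The main result, conjectured in \cite{FSS}, involves
the Catalan numbers $C_m=\frac1{m+1}\binom{2m}{m}$.

\begin{theorem}\label{thm:main}
For $n\geq 3$, the Grassmannian $\Gr(2,n)$ has CC degree
$\,2C_{n-1}-1=\frac2n\binom{2n-2}{n-1}-1$.
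\end{theorem}

The proof in \cite{BSS} finds a Gr\"obner basis for $\mathcal G(2,n)$ made of
six families of quadrics, models the initial ideal by a poset, and counts the
maximal chains of that poset. Later work describes the coordinate ring of
$\mathcal G(d,n)$ for all $d$. Feigin \cite{Fei}, partly with Samotij, gives
monomial bases indexed by the lattice points of certain poset polytopes.
Feigin and Makhlin \cite{FM} simplify the combinatorics of these polytopes
using the RSK correspondence, and they decompose the ring into Schur modules.
These results present the Hilbert function of $Y$ as a count of lattice points
or as a sum over partitions, which would still have to be evaluated to obtain
Theorem~\ref{thm:main}.

Our proof, in Section~\ref{sec3}, uses none of these results. It rests on two
observations: a $2\times2$ minor is a quadric, and all $n$ indices play the
same role on $\Gr(2,n)$. Beyond Theorem~\ref{thm:graph}, the only input is
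Schubert's classical formula $\deg\Gr(2,n)=C_{n-2}$; see
\cite[Section~4.3]{EH}. The smallest interesting case shows the mechanism.

\begin{example}[$d=2,\,n=4$]\label{ex:24}
Here $Y$ is a fivefold in $\PP^{10}$. Let $V$ be the span of $1$ and the four
entries of $X$, and let $W=V+\CC\cdot\det X$. The quadrics on $Y$ form the
space $W^2\oplus\lambda VW\oplus\lambda^2V^2$. The space $W^2$ has dimensions
$1,4,10,4,1$ in degrees $0,1,2,3,4$, and $VW$ and $V^2$ are its truncations at
degrees $3$ and $2$. So the total dimension is $20+19+15=54$. We shall see
that forms of any degree $r$ are counted by truncations in the same way, with
the result
$$
(1+r)\cdot\frac{(r+1)(r+2)^2(r+3)}{12}\,-\,\binom{r+4}{5}.
$$
The leading term is $(10-1)\,r^5/5!$, and so the CC degree of $\Gr(2,4)$ is
$9$. \hfill$\diamond$
\end{example}

\section{Slicing the graph}\label{sec2}

In this section $d$ is arbitrary. We run the standard dimension count behind
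Bertini's theorem inside the vector space $S$ of complex symmetric matrices of
size $\binom nd$. The next lemma says that there are enough such matrices.

\begin{lemma}\label{lem:onto}
For any vector $\psi\neq0$, the linear map $\,S\to\CC^{N+1}$,
$H\mapsto(H\psi)_*\,$ is surjective.
\end{lemma}

\begin{proof}
Choose a column vector $u$ with $u^T\psi=1$. For any column vector $v$, the
symmetric matrix $H=vu^T+uv^T-(v^T\psi)\,uu^T$ satisfies $H\psi=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Write $(\xi:\psi)$ for the coordinates on $\PP^{N+\binom nd}$. The equations
$\xi=(H\psi)_*$ define a linear subspace $L_H$ of codimension $N+1$. The
morphism
$$
\Phi:\Gr(d,n)\times\CC\to\PP^{N+\binom nd},\qquad
(\psi,\lambda)\mapsto(\lambda\psi_*:\psi)
$$
maps a dense subset into $Y$, so it takes all its values in $Y$. The solution
set of \eqref{eq:CC} is $\Phi^{-1}(L_H)$. Since $\lambda$ and the $\pm x_{ij}$
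occur among the coordinates in \eqref{eq:Y}, the map
$(X,\lambda)\mapsto\Phi(\psi(X),\lambda)$ is a closed embedding of $\CC^{N+1}$
into the affine chart $\psi_{[d]}=1$. Hence $\Phi$ is an isomorphism over
$U=Y\cap\{\psi_{[d]}\ne0\}\simeq\CC^{N+1}$, and the boundary $B=Y\setminus U$
has dimension at most $N$.

A point with $\psi=0$ lies on no $L_H$. By Lemma~\ref{lem:onto}, any other
point lies on $L_H$ for $H$ in an affine subspace of codimension $N+1$ in $S$.
So the pairs $(p,H)$ with $p\in B\cap L_H$ form a variety of dimension less
than $\dim S$, and $B\cap L_H=\varnothing$ for generic $H$. For such $H$, the
map $\Phi$ is a bijection from the solutions of \eqref{eq:CC} to
$Y\cap L_H\subset U$.

On $U$, the equations of $L_H$ are the entries of
$F(X,\lambda,H)=(H\psi(X))_*-\lambda\psi_*(X)$. By Lemma~\ref{lem:onto}, the
map $F:\CC^{N+1}\times S\to\CC^{N+1}$ is a submersion, so $F^{-1}(0)$ is smooth
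of dimension $\dim S$. By generic smoothness \cite[Corollary III.10.7]{Hart},
the projection $F^{-1}(0)\to S$ has invertible differential at each point over
a generic $H$. The kernel of this differential is the kernel of the Jacobian
of $F$ with respect to $(X,\lambda)$, so all solutions are nondegenerate. Thus
$L_H$ has complementary dimension to $Y$ and meets it only at smooth points,
transversally. By B\'ezout's theorem, there are $\deg Y$ such points.
\end{proof}

\section{Averaging over the indices}\label{sec3}

From now on $d=2$ and $N=2n-4$. Let $h(r)$ and $h_Y(r)$ be the Hilbert
functions of $\Gr(2,n)$ and of $Y$. We compute them from powers of vector
spaces of polynomials, a point of view familiar from \cite{KK}. The product of
two such spaces is the span of all products of their elements.

Let $V\subset W\subset\CC[X]$ be the spans of the entries of $\psi_*(X)$ and of
$\psi(X)$. Then $V^r$ consists of all polynomials of degree at most $r$, and
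$W$ is spanned by $V$ and the $2\times2$ minors of $X$. Each $\psi_{ij}(X)$ is
homogeneous, with
\begin{equation}\label{eq:level}
\deg\psi_{ij}(X)\,=\,2-|\{i,j\}\cap\{1,2\}| .
\end{equation}
A form vanishes on a projective variety if and only if it vanishes on a dense
chart. Substituting the parametrizations therefore identifies the degree $r$
parts of the homogeneous coordinate rings of $\Gr(2,n)$ and of $Y$ with
\begin{equation}\label{eq:rings}
W^r\qquad\text{and}\qquad
(W+\lambda V)^r\,=\,\bigoplus_{a=0}^r\lambda^a\,V^aW^{r-a}
\,\subset\,\CC[X,\lambda].
\end{equation}
The summands on the right are truncations of $W^r$. This can also be deduced
from \cite{Fei} or \cite[Section~3]{FM}, and it is an easy relative of the
results in \cite{DEP} on products of determinantal ideals. A direct argument
suffices here.

\begin{lemma}\label{lem:trunc}
For $0\le a\le r$ we have $\,V^aW^{r-a}=\{f\in W^r:\deg f\le 2r-a\}$.
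\end{lemma}

\begin{proof}
Since $V\subset W$, the spaces on the left decrease from $W^r$ to $V^r$ as $a$
grows. Counting degrees gives the inclusion $\subseteq$. For the converse, it
suffices to treat a product $f$ of $r$ entries of $\psi(X)$ with
$\deg f\le 2r-a$, because these products are homogeneous and span $W^r$. If
$\deg f\le r$ then $f\in V^r$ and we are done. Otherwise, say that $f$ has $p$
constant factors, $q$ linear factors and $c$ quadratic factors. From
$\deg f=r+c-p$ we get $c>p$. Discard the constant factors, and regard $p$ of
the quadrics as elements of $V^2$. This shows $f\in V^{2p+q}\,W^{c-p}$. The
exponents add up to $r$, and $2p+q=2r-\deg f\ge a$. Hence $f\in V^aW^{r-a}$.
\end{proof}

Fix $r$, and let $w_k$ be the dimension of the degree $k$ part of $W^r$. Thus
$h(r)=\sum_{k=0}^{2r}w_k$. We never need the individual $w_k$ for $k>r$, since
the following average is enough. It is an instance of the familiar fact that
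the weights of a representation of ${\rm SL}_n$ sum to zero.

\begin{lemma}\label{lem:mean}
We have $\,\sum_{k=0}^{2r}(2r-k)\,w_k=\frac{4r}{n}\,h(r)$.
\end{lemma}

\begin{proof}
The Grassmannian is invariant under scaling the columns of a $2\times n$
matrix. So its coordinate ring is $\ZZ^n$-graded, with $\psi_{ij}$ of weight
$e_i+e_j$. Let $m_u$ be the dimension of the space of weight $u$. All sums
below run over $u$ with $u_1+\cdots+u_n=2r$, so that $\sum_u m_u=h(r)$. The
Grassmannian is also invariant under permuting the columns, so $m_u$ is a
symmetric function of $u$. Hence the $n$ numbers $\sum_u u_i\,m_u$ are equal.
Their total is $2r\,h(r)$, so each is $\frac{2r}{n}h(r)$. By \eqref{eq:level},
the space of weight $u$ sits in $W^r$ in degree $k=2r-u_1-u_2$. Therefore
$\sum_k(2r-k)\,w_k=\sum_u(u_1+u_2)\,m_u=\frac{4r}{n}h(r)$.
\end{proof}

\begin{proposition}\label{prop:hilbert}
For all $r\ge0$ we have
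$\,\displaystyle h_Y(r)=\Bigl(1+\frac{4r}{n}\Bigr)\,h(r)-\binom{r+N}{N+1}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:trunc}, the degree $k$ part of $W^r$ appears in the direct
sum \eqref{eq:rings} once for each $a=0,1,\ldots,\min(r,2r-k)$. Since
$\min(r,2r-k)=(2r-k)-\max(0,r-k)$, we get
$$
h_Y(r)\;=\;\sum_{k=0}^{2r}w_k\;+\;\sum_{k=0}^{2r}(2r-k)\,w_k\;-\;
\sum_{k=0}^{r-1}(r-k)\,w_k .
$$
The first sum is $h(r)$, and Lemma~\ref{lem:mean} evaluates the second. In the
third sum, $w_k$ is the number of all monomials of degree $k$ in $N$ variables,
because $V^r\subset W^r$. Also, $r-k$ is the number of monomials of degree
$r-1-k$ in two further variables. So this sum counts the monomials of degree
$r-1$ in $N+2$ variables, and there are $\binom{r+N}{N+1}$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Hilbert polynomials of $\Gr(2,n)$ and of $Y$ have the leading terms
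$C_{n-2}\,r^N/N!$ and $(\deg Y)\,r^{N+1}/(N+1)!$. Comparing the coefficients of
$r^{N+1}$ in Proposition~\ref{prop:hilbert} gives
$$
\deg Y\;=\;\frac{4(2n-3)}{n}\,C_{n-2}-1\;=\;2\,C_{n-1}-1 .
$$
By Theorem~\ref{thm:graph}, this is the CC degree of $\Gr(2,n)$.
\end{proof}

Proposition~\ref{prop:hilbert} determines the whole Hilbert function of $Y$,
and this permits a check against the computations in \cite{BSS}.

\begin{example}
The classical Hilbert function of $\Gr(2,n)$ is
$h(r)=\frac1{r+1}\binom{r+n-1}{n-1}\binom{r+n-2}{n-2}$. For $n=4,5,6$ we find
that $h_Y(r)$ is $(r+1)(r+2)\cdots(r+n-1)/(2n-3)!$ times
$$
\begin{array}{ll}
n=4: & \mathbf{9}\,r^2+26\,r+20,\\
n=5: & \mathbf{27}\,r^3+164\,r^2+313\,r+210,\\
n=6: & \mathbf{83}\,r^4+861\,r^3+3172\,r^2+4956\,r+3024.
\end{array}
$$
These agree with the Ehrhart polynomials computed for a toric degeneration of
$Y$ at the end of \cite[Section~3]{BSS}. \hfill$\diamond$
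\end{example}

\begin{remark}
Lemma~\ref{lem:trunc} is the step that is special to $d=2$. For $d=3$ and
$n\ge6$, the square of a $2\times2$ minor of $X$ is a quartic in $W^2$. It is
not in $VW$, whose quartic forms all vanish on matrices of rank two. Yet $VW$
does contain quartics, so it is not a truncation of $W^2$. We make no claim
about a formula for $d\ge3$, or about the Gr\"obner and Khovanskii bases
conjectured in \cite[Section~4]{BSS}.
\end{remark}

\end{document}
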